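\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Rdd}{\mathbb{R}^{d\times d}}
\newcommand{\Sym}{\mathbb{R}^{d\times d}_{s}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Vpot}{\mathcal{V}^{2}_{pot}(\Omega)}
\newcommand{\Lsol}{L^{2}_{sol}(\Omega)}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\diver}{\nabla\cdot}
\newcommand{\norm}[1]{\lVert #1\rVert}
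\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{\bf\Large A short proof of stochastic homogenization\\
  in plasticity with hardening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
  \begin{minipage}{14cm}
    {\bf Abstract:} Heida and Schweizer proved that small strain
    plasticity with kinematic hardening and stationary ergodic
    coefficients homogenizes almost surely to the equation
    $-\diver\Sigma(\nabla^s u)=f$, where $\Sigma$ maps strain
    histories to stress histories. We give a short proof of this
    theorem. It rests on one quadratic inequality, which holds for the
    difference of any two histories of a material point. The
    inequality is preserved by expectations and, due to the div-curl
    lemma, by weak limits. This identifies the limit stress in almost
    every point, without spatial discretization and without two-scale
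    convergence. The proof works in every dimension and requires no
    spatial continuity of the flow rule.
  \end{minipage}
\end{center}

\section{Introduction}

A plastic material remembers its past: the stress in a point is
determined by the whole history of the strain in that point. When such
materials are mixed at random on a fine scale, does the mixture again
obey a law of this kind? Heida and Schweizer \cite{HS} showed that it
does, and that the law is deterministic.

For materials without memory and with a monotone stress-strain
relation, the corresponding question has a well-known short answer,
due to Tartar. One compares the solution with the response of the
medium to a constant strain and passes to the limit in the
monotonicity inequality. The purpose of this note is to show that the
theorem of \cite{HS} can be proved in the same way, once strains and
stresses are regarded as points in a Hilbert space of histories.

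\subsubsection*{The plasticity system}

Let $Q\subset\Rd$ be a bounded domain and let $T>0$. The displacement
$u^\eps$, the stress $\sigma^\eps$ and the plastic strain $p^\eps$
satisfy, in $Q\times(0,T)$,
\begin{equation}\label{eq:eps}
  -\diver\sigma^\eps=f\,,\qquad
  \nabla^s u^\eps=C_\eps\sigma^\eps+p^\eps\,,\qquad
  \partial_t p^\eps\in\partial\Psi_\eps(\sigma^\eps-B_\eps p^\eps)\,,
\end{equation}
together with $u^\eps=U$ on $\partial Q$ and $p^\eps|_{t=0}=0$. We
have eliminated the elastic strain $e^\eps=C_\eps\sigma^\eps$. The
symmetric part of a matrix $v$ is denoted by $v^s\in\Sym$, and
$\nabla^s u=(\nabla u)^s$. The compliance tensor, the hardening tensor
and the convex flow potential are generated by a dynamical system
$\tau$ on a probability space $\Omega$:
\[
  C_\eps(x)=C(\tau_{x/\eps}\omega)\,,\qquad
  B_\eps(x)=B(\tau_{x/\eps}\omega)\,,\qquad
  \Psi_\eps(\,\cdot\,;x)=\Psi(\,\cdot\,;\tau_{x/\eps}\omega)\,.
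\]

For a Hilbert space $Z$, we write $H^1_*(Z)$ for the functions in
$H^1(0,T;Z)$ that vanish in $t=0$, normed by the $L^2$-norm of the
time derivative. The space of \emph{histories} is
\[
  \cH:=H^1_*(\Sym)\,.
\]
For a finite measure space $X$, Fubini's theorem allows us to identify
$H^1_*(L^2(X;Z))$ with $L^2(X;H^1_*(Z))$. In this way, $\sigma^\eps$
assigns a history $\sigma^\eps(x)\in\cH$ to almost every $x\in Q$.

\subsubsection*{Known proofs and Tartar's method}

The periodic version of \eqref{eq:eps} was homogenized with two-scale
convergence in \cite{MT,SV15,Vis08}, and with oscillating test
functions built from the two-scale limit problem in \cite{SV10}. The
proof of the stochastic result in \cite{HS} has four parts: a Galerkin
scheme with regularization for the cell problem, an averaging property
on simplices, the convergence of finite element approximations of the
limit problem, and the needle-problem theorem of the companion paper
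\cite{HS16}. Later works on related random models use stochastic
two-scale convergence or unfolding. They treat rate-independent
systems \cite{Heida}, monotone flow rules with polynomial growth
\cite{HN}, a scalar viscoelastic model \cite{HLL}, and spring networks
\cite{NV}.

We follow instead the classical scheme for monotone elliptic equations
\cite{Tartar}, which is based on the div-curl lemma of Murat and
Tartar \cite{Murat}; for random monotone operators see \cite{Pankov}.
In plasticity, the closest argument is that of
\cite[Theorem~3.3]{HS}. There, the solution of \eqref{eq:eps} on a
simplex with $f=0$ and $U=\xi(t)x$ is compared with the cell solution
for the same $\xi$, using monotonicity and a div-curl lemma. Our
observation is that this comparison can be made locally, for an
\emph{arbitrary} solution of \eqref{eq:eps} and an \emph{unrelated}
history $\xi$, and that it then yields the whole theorem. The needle
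problem, the finite elements and a separate existence proof for the
limit problem become unnecessary, and the limit $\eps\to0$ is never
taken in the flow rule.

The cell problem and \eqref{eq:eps} are solved by one lemma. It uses
the classical reduction of models with linear hardening to a monotone
evolution equation, see e.g.\ \cite{AC}.

\subsubsection*{The homogenization result}

The expectation $\E$ and the spaces $\Vpot$ and $\Lsol$ are recalled
in Section~\ref{ssec:setting}. The limit problem is that of
\cite[Definitions~1.1 and~2.2]{HS}.

\begin{defn}[Limit problem]\label{def:limit}
  {\bf (i) Effective operators.} Given $\xi\in\cH$, the cell problem
  asks for $p\in H^1(0,T;L^2(\Omega;\Sym))$, $z=z^s\in
  H^1(0,T;\Lsol)$ and $v\in H^1(0,T;\Vpot)$ with $p|_{t=0}=0$ and
  \begin{equation}\label{eq:cell}
    \xi+v^s=Cz+p\,,\qquad \partial_t p\in\partial\Psi(z-Bp)
    \qquad\text{a.e.\ in }(0,T)\times\Omega\,.
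  \end{equation}
  We set $\Sigma(\xi):=\E z$ and $\Pi(\xi):=\E p$.

  {\bf (ii) Effective equation.} A solution of the limit problem is a
  function $u$ with $u-U\in H^1_*(H^1_0(Q;\Rd))$ and
  \begin{equation}\label{eq:limit}
    \int_0^T\!\!\int_Q\Sigma(\nabla^s u):\nabla\varphi
    =\int_0^T\!\!\int_Q f\cdot\varphi
    \qquad\forall\varphi\in L^2(0,T;H^1_0(Q;\Rd))\,.
  \end{equation}
  Here $\Sigma$ acts, for fixed $x$, on the history $\nabla^s
  u(x)\in\cH$.
\end{defn}

The following statement contains the main theorem of Heida and
Schweizer, \cite[Theorem~1.2]{HS}.

\begin{thm}[Stochastic homogenization]\label{thm:main}
  Let $Q\subset\Rd$ be a bounded domain, $d\ge1$, let $\tau$ be an
  ergodic dynamical system, and let Assumption~\ref{ass:data} hold.
  Then $\Sigma$ and $\Pi$ are well defined and the limit problem has
  exactly one solution $u$. For almost every $\omega\in\Omega$, the
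  weak solutions of \eqref{eq:eps} satisfy, as $\eps\to0$,
  \begin{align*}
    &u^\eps\weakto u &&\text{weakly in }H^1(0,T;H^1(Q;\Rd))\,,\\
    &\sigma^\eps\weakto\Sigma(\nabla^s u)\,,\quad
    p^\eps\weakto\Pi(\nabla^s u)
    &&\text{weakly in }H^1(0,T;L^2(Q;\Sym))\,.
  \end{align*}
  The exceptional set of $\omega$ does not depend on $Q$, $U$ and $f$.
\end{thm}

No result of \cite{HS} or \cite{HS16} enters the proof. The textbook
facts on which we rely are stated in the next two subsections.

\subsection{The stochastic setting}\label{ssec:setting}

Let $(\Omega,\mathcal F,\cP)$ be a countably generated probability
space with expectation $\E$. An ergodic dynamical system is a group
$(\tau_x)_{x\in\Rd}$ of measure preserving bijections of $\Omega$ such
that $(x,\omega)\mapsto\tau_x\omega$ is measurable and all invariant
measurable functions are almost surely constant. For a function $F$ on
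$\Omega$, a lower index $\eps$ always denotes the realization
$F_\eps(x):=F(\tau_{x/\eps}\omega)$. If $N\subset\Omega$ is a null
set, Fubini's theorem shows that almost every $\omega$ satisfies
\begin{equation}\label{eq:null}
  \tau_{x/\eps}\omega\notin N
  \qquad\text{for every $\eps>0$ and a.e.\ }x\in\Rd\,.
\end{equation}

We use two facts from \cite[Chapter~7]{JKO}. The first is the ergodic
theorem: for a separable Hilbert space $Z$, a function $F\in
L^2(\Omega;Z)$ and almost every $\omega$,
\begin{equation}\label{eq:ergodic}
  F_\eps\weakto\E F\quad\text{weakly in }L^2(D;Z)
  \text{ for all bounded open }D\subset\Rd\,.
\end{equation}
The reference treats $Z=\R$. In the general case, the scalar result
for $\norm{F}_Z$ gives boundedness, and the scalar result for the
countably many coordinates of $F$ identifies the limit.

The second fact is the orthogonal decomposition into closed subspaces
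\begin{equation}\label{eq:weyl}
  L^2(\Omega;\Rdd)=\Vpot\oplus\Lsol\,.
\end{equation}
A field $v$ belongs to $\Vpot$ if $\E v=0$ and almost every
realization of $v$ is, on each ball, the gradient of an
$H^1$-function. A field belongs to $\Lsol$ if almost every realization
is divergence free. Gradients and divergences are taken row by row.

\subsection{Assumptions, solution concept and existence}

\begin{assumption}[Data]\label{ass:data}
  The coefficients $C$ and $B$ are measurable, and
  $\Psi:\Sym\times\Omega\to(-\infty,+\infty]$ is jointly measurable.
  There are $\beta,\gamma>0$ and $0\le m\in L^2(\Omega)$ such that,
  for almost every $\omega$:
  \begin{itemize}
  \item[(i)] $C(\omega)$ and $B(\omega)$ are symmetric linear maps on
    $\Sym$ with $\gamma\le C(\omega)\le\gamma^{-1}$ and $\beta\le
    B(\omega)\le\beta^{-1}$;
  \item[(ii)] $\Psi(\,\cdot\,;\omega)$ is convex and lower
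    semicontinuous, $\Psi(0;\omega)=0$, and
    \begin{equation}\label{eq:lower}
      \Psi(\sigma;\omega)\ge-m(\omega)|\sigma|-m(\omega)^2
      \qquad\forall\sigma\in\Sym\,.
    \end{equation}
  \end{itemize}
  Furthermore, $U\in H^1_*(H^1(Q;\Rd))$ and $f\in H^1_*(L^2(Q;\Rd))$.
\end{assumption}

\begin{rem*}
  In the usual models, $\Psi\ge0$ and one can take $m=0$. In place of
  \eqref{eq:lower}, it is assumed in \cite{HS} that the convex
  conjugate satisfies
  $|\Psi^*(\sigma;\tau_x\omega)-\Psi^*(\sigma;\tau_y\omega)|\le
  c(\omega)|x-y||\sigma|$. For $\sigma=0$, this says that
  $\Psi^*(0;\omega)=-\inf\Psi(\,\cdot\,;\omega)$ is finite and
  invariant, hence almost surely constant. Therefore \eqref{eq:lower}
  holds with a constant $m$.\footnote{In fact, \eqref{eq:lower} is
    necessary for $\Sigma$ to be defined at all. If \eqref{eq:cell}
    has a solution and $q:=z-Bp$, the chain rule
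    \cite[Lemme~3.3]{Brezis} gives
    $\Psi(q(t))=\int_0^t\partial_tp:\partial_tq\in L^1(\Omega)$. For
    almost every $t$, the inequality
    $\Psi(\sigma)\ge\Psi(q(t))+\partial_tp(t):(\sigma-q(t))$ then
    implies a bound of the form \eqref{eq:lower}.} The other parts of
  Assumption~\ref{ass:data} are as in \cite{HS}.
\end{rem*}

A \emph{weak solution} of \eqref{eq:eps} consists of $u^\eps\in
U+H^1(0,T;H^1_0(Q;\Rd))$ and $\sigma^\eps,p^\eps\in
H^1(0,T;L^2(Q;\Sym))$ with $p^\eps|_{t=0}=0$, such that the first
relation of \eqref{eq:eps} holds in distributions and the other two
hold almost everywhere.

\begin{thm}[Solutions of the $\eps$-problem]\label{thm:eps}
  For almost every $\omega$ and every $\eps>0$, problem \eqref{eq:eps}
  has a unique weak solution. It vanishes in $t=0$ and satisfies, with
  $c$ independent of $\eps$ and $\omega$,
  \[
    \norm{u^\eps}_{H^1_*(H^1(Q))}
    +\norm{(\sigma^\eps,p^\eps)}_{H^1_*(L^2(Q))}
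    \le c\,\bigl(1+\norm{m_\eps}_{L^2(Q)}\bigr)\,.
  \]
\end{thm}

We prove this in Section~\ref{sec:cell} with two tools of convex
analysis. The first is the existence of gradient flows,
\cite[Th\'eor\`emes~3.4 and~3.6]{Brezis}. Its short proof is recalled
in Appendix~\ref{app}.

\begin{thm}[Gradient flows]\label{thm:brezis}
  Let $H$ be a Hilbert space, let $\Phi:H\to(-\infty,+\infty]$ be
  convex and lower semicontinuous with $\Phi(0)=0$, and let $h\in
  H^1_*(H)$. Then there exists $q\in H^1_*(H)$ with
  \[
    \partial_t(h-q)\in\partial\Phi(q)\ \text{ a.e.\ in }(0,T)\,,\qquad
    \norm{q}_{H^1_*(H)}^2+2\Phi(q(T))\le\norm{h}_{H^1_*(H)}^2\,.
  \]
\end{thm}

The second is the \emph{interchange rule}, \cite[Corollary~14.34 and
Theorem~14.60]{RW}. Let $X$ be a finite measure space, which we may
take to be complete, and let $j:\Sym\times X\to(-\infty,+\infty]$ be
jointly measurable and lower semicontinuous in the first variable. If
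$q$ minimizes $r\mapsto\int_X j(r(x);x)$ in $L^2(X;\Sym)$ and the
minimum is finite, then $q(x)$ minimizes $j(\,\cdot\,;x)$ for almost
every $x$.

\subsection{Monotonicity in the space of histories}

We call a triple $y=(\xi,\sigma,p)\in\cH^3$ a \emph{process of the
  material} $\omega$ if
\[
  \xi=C(\omega)\sigma+p\,,\qquad
  \partial_tp\in\partial\Psi(\sigma-B(\omega)p\,;\omega)
  \qquad\text{a.e.\ in }(0,T)\,.
\]
Let $\norm{\cdot}_0$ be the norm of $L^2(0,T)$, so that
$\norm{y}_0^2=\norm{\xi}_0^2+\norm{\sigma}_0^2+\norm{p}_0^2$. With
$\kappa:=\min\{\beta,\gamma\}/6$ we define
\[
  [\sigma,\xi]:=\int_0^T(T-t)\,\sigma:\partial_t\xi\,dt\,,\qquad
  \cK:=\bigl\{\,y=(\xi,\sigma,p)\in\cH^3\ \big|\
  \kappa\norm{y}_0^2\le[\sigma,\xi]\,\bigr\}\,.
\]
The weight $T-t$ is a familiar device for monotone flows, compare
\cite{Vis18}. Since $[\sigma,\xi]\le T\norm{y}_0\norm{\xi}_\cH$, an
element of $\cK$ is controlled by its strain component: with
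$L:=T/\kappa$,
\begin{equation}\label{eq:control}
  y=(\xi,\sigma,p)\in\cK\quad\Longrightarrow\quad
  \norm{y}_0\le L\norm{\xi}_\cH\,.
\end{equation}

\begin{lem}[Monotonicity]\label{lem:mono}
  Let $\omega$ satisfy (i) and (ii) of Assumption~\ref{ass:data}. Then
  the difference of any two processes of the material $\omega$ belongs
  to $\cK$.
\end{lem}

\begin{proof}
  Let $(\xi,\sigma,p)$ be the difference. The monotonicity of
  $\partial\Psi$ gives $(\sigma-Bp):\partial_tp\ge0$, hence
  \[
    \sigma:\partial_t\xi
    =\sigma:C\partial_t\sigma+\sigma:\partial_tp
    \ge\tfrac12\,\partial_t\,(\sigma:C\sigma+p:Bp)\,.
  \]
  We multiply by $T-t$ and integrate by parts to find
  $[\sigma,\xi]\ge\frac12\int_0^T(\sigma:C\sigma+p:Bp)$. The claim
  follows, since
  \[
    |\xi|^2+|\sigma|^2+|p|^2\le2|C\sigma|^2+|\sigma|^2+3|p|^2
    \le\tfrac3\gamma\,\sigma:C\sigma+\tfrac3\beta\,p:Bp\,.\qedhere
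  \]
\end{proof}

\paragraph{Plan of the proof.}
In Section~\ref{sec:cell} we solve the cell problem and take the
expectation in Lemma~\ref{lem:mono}; this shows that $\Sigma$ is
Lipschitz continuous. In Section~\ref{sec:proof} we take weak limits
in Lemma~\ref{lem:mono}. By \eqref{eq:control}, the limit stress in
$x$ is then close to $\Sigma(\xi)$ whenever the limit strain in $x$ is
close to $\xi$. Together, the two facts determine the limit stress.

\section{The cell problem and the operator $\Sigma$}\label{sec:cell}

\begin{thm}[Cell problem]\label{thm:cell}
  For every $\xi\in\cH$, problem \eqref{eq:cell} has a unique
  solution, and this solution vanishes in $t=0$. The map
  $G:\cH\to\cH^3$, $G(\xi):=(\xi,\Sigma(\xi),\Pi(\xi))$, satisfies
  \begin{equation}\label{eq:G}
    G(\xi_1)-G(\xi_2)\in\cK\qquad\forall\xi_1,\xi_2\in\cH\,.
  \end{equation}
\end{thm}

By \eqref{eq:control} and \eqref{eq:G}, the operator $\Sigma$ is
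Lipschitz continuous from $\cH$ to $L^2(0,T;\Sym)$. In particular, the
function $\Sigma(\nabla^su)$ in \eqref{eq:limit} is measurable and
square integrable.

We obtain Theorems~\ref{thm:eps} and~\ref{thm:cell} from the same
abstract lemma. Korn's inequality is needed to see that the spaces of
compatible strains are closed.

\subsection{An abstract existence result}

\begin{lem}\label{lem:exist}
  Let $C$, $B$, $\Psi$, $m$ be as in Assumption~\ref{ass:data}, with
  $\Omega$ replaced by a finite measure space $X$. Let $W$ be a closed
  subspace of $H:=L^2(X;\Sym)$ and let $\eta,g\in H^1_*(H)$. Then
  there is a unique pair $\sigma,p\in H^1(0,T;H)$ with $p(0)=0$ such
  that, for a.e.\ $t$,
  \begin{equation}\label{eq:abstract}
    \sigma-g\in W^\perp\,,\qquad C\sigma+p-\eta\in W\,,\qquad
    \partial_tp\in\partial\Psi(\sigma-Bp)\ \text{ a.e.\ in }X\,.
  \end{equation}
  It satisfies $\sigma(0)=0$ and, with $c=c(\beta,\gamma,T)$,
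  \[
    \norm{\sigma}_{H^1_*(H)}+\norm{p}_{H^1_*(H)}\le
    c\,\bigl(\norm{\eta}_{H^1_*(H)}+\norm{g}_{H^1_*(H)}
    +\norm{m}_{L^2(X)}\bigr)\,.
  \]
\end{lem}

\begin{proof}
  {\em Step 1: Elimination of the stress.} For $a\in H$, the
  Lax--Milgram lemma provides a unique $Ra\in W^\perp$ with $CRa-a\in
  W$. Because of $\scp{Ra}{b}=\scp{Ra}{CRb}$, the linear operator $R$
  is symmetric with $0\le R\le\gamma^{-1}$. The first two relations of
  \eqref{eq:abstract} are equivalent to
  \begin{equation}\label{eq:sigma}
    \sigma=h-Rp\,,\qquad\text{where }h:=g+R(\eta-Cg)\in H^1_*(H)\,.
  \end{equation}
  They imply $\sigma(0)=0$ and $\sigma-Bp=h-Ap$, where $A:=B+R$ is
  symmetric with $\beta\le A\le\beta^{-1}+\gamma^{-1}$.

  \smallskip {\em Step 2: Existence and estimate.} The functional
  $\Phi(q):=\int_X\Psi(q(x);x)$ is convex with $\Phi(0)=0$. It is
  lower semicontinuous on $H$ by \eqref{eq:lower} and Fatou's lemma.
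  We apply Theorem~\ref{thm:brezis} in $H$, equipped with the
  equivalent scalar product $\scp{A^{-1}\cdot}{\cdot}$. With the
  resulting $q$ we set $p:=A^{-1}(h-q)$ and define $\sigma$ by
  \eqref{eq:sigma}. Then $q=\sigma-Bp$, and the differential inclusion
  for $q$ states that, for a.e.\ $t$,
  \[
    \Phi(r)\ge\Phi(q)+\scp{\partial_tp}{r-q}\qquad\forall r\in H\,.
  \]
  Thus $q(t)$ minimizes $r\mapsto\int_X(\Psi(r)-\partial_tp(t):r)$,
  and the interchange rule gives $\partial_tp\in\partial\Psi(q)$ a.e.\
  in $X$. The inequality of Theorem~\ref{thm:brezis} and
  \eqref{eq:lower} yield
  \[
    \norm{q}_{H^1_*(H)}^2\le c\,\bigl(\norm{h}_{H^1_*(H)}^2
    +\norm{m}_{L^2(X)}\norm{q(T)}_H+\norm{m}_{L^2(X)}^2\bigr)\,.
  \]
  Since $\norm{q(T)}_H\le\sqrt T\,\norm{q}_{H^1_*(H)}$, we obtain the
  asserted bound for $q$, and hence for $p$ and $\sigma$.

  \smallskip {\em Step 3: Uniqueness.} Let $(\sigma,p)$ be the
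  difference of two solutions and $\xi:=C\sigma+p$. Then $\sigma\in
  W^\perp$ and $\partial_t\xi\in W$ for a.e.\ $t$, hence
  $\int_X[\sigma,\xi]=0$. Lemma~\ref{lem:mono} implies $\sigma=p=0$.
\end{proof}

\subsection{Korn's inequality}

The usual proof of Korn's first inequality also works on $\Omega$.

\begin{lem}\label{lem:korn}
  The inequality $\norm{v}_{L^2}^2\le2\norm{v^s}_{L^2}^2$ holds for
  every $v\in\Vpot$, and for every $v=\nabla\varphi$ with $\varphi\in
  H^1_0(Q;\Rd)$.
\end{lem}

\begin{proof}
  With $\hat v:=v^T-(\tr v)\,\mathrm{Id}$ we have the pointwise
  identity
  \[
    2|v^s|^2=|v|^2+(\tr v)^2+v:\hat v\,.
  \]
  If $v=\nabla\varphi$ on an open set, then $(\diver\hat
  v)_i=\sum_j(\partial_j\partial_i\varphi_j
  -\partial_i\partial_j\varphi_j)=0$ in distributions. Hence the
  integral of $v:\hat v$ vanishes: in the first case by $\hat
  v\in\Lsol$ and \eqref{eq:weyl}, in the second case by integration by
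  parts.
\end{proof}

\subsection{Proof of Theorems \ref{thm:eps} and \ref{thm:cell}}

\paragraph{The $\eps$-problem.}
By \eqref{eq:null} and \eqref{eq:ergodic}, for almost every $\omega$,
the coefficients $C_\eps$, $B_\eps$, $\Psi_\eps$, $m_\eps$ satisfy the
hypotheses of Lemma~\ref{lem:exist} on $X=Q$, for all $\eps$ and all
$Q$. By Lemma~\ref{lem:korn} and Poincar\'e's inequality, $\nabla^s$
is an isomorphism from $H^1_0(Q;\Rd)$ onto a closed subspace $W$ of
$L^2(Q;\Sym)$. We set $\eta:=\nabla^sU$ and define $g(t)\in W$ with
the Riesz theorem through $\int_Qg(t):\nabla^s\varphi=\int_Q
f(t)\cdot\varphi$ for all $\varphi\in H^1_0(Q;\Rd)$. With these
choices, \eqref{eq:abstract} is the weak form of \eqref{eq:eps}, and
Theorem~\ref{thm:eps} follows.\qed

\paragraph{The cell problem.}
By Lemma~\ref{lem:korn}, the map $v\mapsto v^s$ is an isomorphism from
$\Vpot$ onto a closed subspace $W$ of $L^2(\Omega;\Sym)$. By
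\eqref{eq:weyl}, $W^\perp$ consists of the symmetric fields in
$\Lsol$. Thus \eqref{eq:cell} is \eqref{eq:abstract} with $X=\Omega$,
$\eta=\xi$ and $g=0$. It has a unique solution $(p,z,v)$, which
vanishes in $t=0$. We put
\begin{equation}\label{eq:Y}
  Y^\xi:=(\xi+v^s,z,p)\in L^2(\Omega;\cH^3)\,.
\end{equation}
Then $\E Y^\xi=G(\xi)$, and $Y^\xi(\omega)$ is almost surely a process
of the material $\omega$.

For two inputs $\xi_1,\xi_2$, let now $\xi$, $z$, $v$ denote the
differences of the corresponding quantities. Jensen's inequality,
Lemma~\ref{lem:mono} and the orthogonality $\E(z:\partial_tv^s)=0$
give
\[
  \kappa\norm{G(\xi_1)-G(\xi_2)}_0^2
  \le\kappa\,\E\norm{Y^{\xi_1}-Y^{\xi_2}}_0^2
  \le\E\,[z,\xi+v^s]=[\E z,\xi]\,.
\]
This is \eqref{eq:G}, and Theorem~\ref{thm:cell} is proved.\qed

\section{Proof of the homogenization theorem}\label{sec:proof}

\subsection{A div-curl lemma for histories}

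\begin{lem}\label{lem:divcurl}
  Let $D\subset\Rd$ be a ball, and let $s_k\weakto s$ and $E_k\weakto
  E$ weakly in $H^1_*(L^2(D;\Rdd))$. Assume, for every $t$, that
  $\diver s_k(t)$ does not depend on $k$ and that $E_k(t)$ is the
  gradient of a function in $H^1(D;\Rd)$. Then
  \[
    \int_D\psi\,[s_k,E_k]\to\int_D\psi\,[s,E]
    \qquad\forall\psi\in C_c^\infty(D)\,.
  \]
\end{lem}

\begin{proof}
  Both constraints carry over to the weak limits, and
  $\int_D\psi\,[\,\cdot\,,\cdot\,]$ is a bounded bilinear form. After
  subtracting the limits, we may therefore assume $s=E=0$ and $\diver
  s_k=0$.

  We write $E_k(t)=\nabla w_k(t)$ with $\int_Dw_k(t)=0$. By
  Poincar\'e's inequality, $w_k\weakto0$ weakly in
  $H^1(0,T;H^1(D))\subset H^1((0,T)\times D)$. By Rellich's theorem,
  $w_k\to0$ strongly in $L^2((0,T)\times D)$. The fields
  $r_k:=\partial_t((T-t)s_k)$ are bounded in $L^2((0,T)\times D)$ and
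  divergence free in $x$. We integrate by parts, first in $t$ and then
  in $x$:
  \[
    \int_D\psi\,[s_k,E_k]=-\int_0^T\!\!\int_D\psi\,r_k:\nabla w_k
    =\int_0^T\!\!\int_Dr_k:(w_k\otimes\nabla\psi)\to0\,.\qedhere
  \]
\end{proof}

\subsection{Identification of the limit stress}

We fix a countable dense set $\cD\subset\cH$. Almost every $\omega$ is
such that Theorem~\ref{thm:eps} applies, \eqref{eq:ergodic} holds for
$m$, and, for each $\xi\in\cD$, the realizations of the cell solution
\eqref{eq:Y} have the following properties.
\begin{itemize}
\item[(a)] $Y^\xi_\eps(x)$ is a process of the material
  $\tau_{x/\eps}\omega$, for every $\eps$ and a.e.\ $x$.
\item[(b)] $Y^\xi_\eps\weakto G(\xi)$ and $v_\eps\weakto0$ weakly in
  $H^1_*(L^2(D))$, for all bounded open $D$.
\item[(c)] For all $\eps$ and $t$, the field $z_\eps(t)$ is divergence
  free and $v_\eps(t)$ is a gradient on each ball.
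\end{itemize}
Indeed, (a) follows from \eqref{eq:null} and (b) from
\eqref{eq:ergodic}. Property (c) holds for rational $t$ by the
definition of $\Lsol$ and $\Vpot$, and then for all $t$ by continuity.
We denote by $\Omega_0$ this set of full measure. It does not depend
on $Q$, $U$ and $f$.

\begin{thm}[Identification]\label{thm:ident}
  Let $\omega\in\Omega_0$. Assume that, along a sequence $\eps\to0$,
  the solutions of \eqref{eq:eps} satisfy $u^\eps\weakto u$ in
  $H^1_*(H^1(Q))$ and $(\sigma^\eps,p^\eps)\weakto(\sigma,p)$ in
  $H^1_*(L^2(Q))$. Then $\sigma=\Sigma(\nabla^su)$ and
  $p=\Pi(\nabla^su)$.
\end{thm}

\begin{proof}
  We set $y^\eps:=(\nabla^su^\eps,\sigma^\eps,p^\eps)$ and
  $y:=(\nabla^su,\sigma,p)$. Let $\xi\in\cD$, and let $z$ and $v$
  belong to the cell solution for $\xi$. By (a), $y^\eps(x)$ and
  $Y^\xi_\eps(x)$ are processes of the same material for a.e.\ $x\in
  Q$. For a ball $D\subset Q$ and $0\le\psi\in C_c^\infty(D)$,
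  Lemma~\ref{lem:mono} and the symmetry of $\sigma^\eps-z_\eps$ give
  \[
    \kappa\int_D\psi\,\norm{y^\eps-Y^\xi_\eps}_0^2\le
    \int_D\psi\,[\,\sigma^\eps-z_\eps\,,\,
    \nabla u^\eps-\xi-v_\eps\,]\,.
  \]
  The left-hand side is weakly lower semicontinuous. On the right-hand
  side, by (c), the first argument has the divergence $-f$ and the
  second argument is a gradient. With (b) and Lemma~\ref{lem:divcurl}
  we obtain
  \[
    \kappa\int_D\psi\,\norm{y-G(\xi)}_0^2\le
    \int_D\psi\,[\,\sigma-\Sigma(\xi)\,,\,\nabla^su-\xi\,]\,.
  \]
  Since $D$ and $\psi$ are arbitrary and $\cD$ is countable, almost
  every $x\in Q$ satisfies
  \[
    y(x)-G(\xi)\in\cK\qquad\forall\xi\in\cD\,.
  \]
  We fix such a point and write $\zeta:=\nabla^su(x)\in\cH$. By
  \eqref{eq:G}, also $G(\xi)-G(\zeta)\in\cK$. Applying
  \eqref{eq:control} twice, we find
  \[
    \norm{y(x)-G(\zeta)}_0
    \le\norm{y(x)-G(\xi)}_0+\norm{G(\xi)-G(\zeta)}_0
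    \le2L\norm{\zeta-\xi}_\cH\qquad\forall\xi\in\cD\,.
  \]
  The density of $\cD$ implies $y(x)=G(\zeta)$, which is the claim.
\end{proof}

\subsection{Conclusion}

\paragraph{Existence.}
Let $\omega\in\Omega_0$ and consider any sequence $\eps\to0$. Along
this sequence, $m_\eps$ converges weakly and is therefore bounded in
$L^2(Q)$. By Theorem~\ref{thm:eps}, a subsequence of the solutions
converges as required in Theorem~\ref{thm:ident}. The linear relations
$u-U\in H^1_*(H^1_0(Q;\Rd))$ and $-\diver\sigma=f$ hold for the weak
limits, and $\sigma=\Sigma(\nabla^su)$. Hence $u$ solves the limit
problem.

\paragraph{Uniqueness.}
Let $u_1$ and $u_2$ be two solutions of the limit problem. We subtract
the equations \eqref{eq:limit} and insert
$\varphi=(T-t)\,\partial_t(u_1-u_2)$. By \eqref{eq:G},
\[
  0=\int_Q[\,\Sigma(\nabla^su_1)-\Sigma(\nabla^su_2)\,,\,
  \nabla^s(u_1-u_2)\,]
  \ge\kappa\int_Q\norm{\nabla^s(u_1-u_2)}_0^2\,.
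\]
Lemma~\ref{lem:korn} yields $u_1=u_2$.

\paragraph{Convergence.}
For $\omega\in\Omega_0$, we have seen that every sequence $\eps\to0$
has a subsequence along which $(u^\eps,\sigma^\eps,p^\eps)$ converges
weakly to $(u,\Sigma(\nabla^su),\Pi(\nabla^su))$, where $u$ is the
unique solution of the limit problem. Consequently, the whole family
converges. This proves Theorem~\ref{thm:main}.\qed

\appendix

\section{Existence of gradient flows}\label{app}

For completeness, we recall the standard proof of
Theorem~\ref{thm:brezis} from \cite{Brezis}. For $0<\lambda\le1$, the
Moreau envelope
$\Phi_\lambda(q):=\min_r\{\Phi(r)+\norm{q-r}^2/(2\lambda)\}$ is convex
and has a Lipschitz continuous gradient. It satisfies
$\nabla\Phi_\lambda(q)\in\partial\Phi(q-\lambda\nabla\Phi_\lambda(q))$
and increases to $\Phi$ as $\lambda\downarrow0$, see
\cite[Chapitre~II]{Brezis}.

Let $q_\lambda\in H^1_*(H)$ solve the ordinary differential equation
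$\partial_t(h-q_\lambda)=\nabla\Phi_\lambda(q_\lambda)=:a_\lambda$.
Multiplication by $\partial_tq_\lambda$ and $\Phi_\lambda(0)\le0$ give
\begin{equation}\label{eq:energy}
  \norm{q_\lambda}_{H^1_*(H)}^2+2\Phi_\lambda(q_\lambda(T))
  \le\norm{h}_{H^1_*(H)}^2\,.
\end{equation}
All $\Phi_\lambda$ lie above the tangent plane of $\Phi_1$ in $0$.
Hence $\partial_tq_\lambda$ and $a_\lambda$ are bounded in
$L^2(0,T;H)$. By the monotonicity of $\partial\Phi$,
\[
  \tfrac12\norm{(q_\lambda-q_\mu)(t)}^2
  =-\int_0^t\scp{a_\lambda-a_\mu}{q_\lambda-q_\mu}
  \le-\int_0^t\scp{a_\lambda-a_\mu}{\lambda a_\lambda-\mu a_\mu}
  \le c\,(\lambda+\mu)\,.
\]
Thus $q_\lambda$ converges, uniformly and weakly in $H^1_*(H)$, to
some $q$, and $a_\lambda\weakto a:=\partial_t(h-q)$. For every $t$ we
have $\liminf_{\lambda\to0}\Phi_\lambda(q_\lambda(t))
\ge\sup_\mu\Phi_\mu(q(t))=\Phi(q(t))$, so that \eqref{eq:energy}
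implies the asserted inequality.

Finally, for $r\in H$, we integrate
$\Phi(r)\ge\Phi_\lambda(q_\lambda)+\scp{a_\lambda}{r-q_\lambda}$ over
an interval $I\subset(0,T)$. Fatou's lemma yields
\[
  |I|\,\Phi(r)\ge\int_I\bigl(\Phi(q)+\scp{a}{r-q}\bigr)\,.
\]
The choice $r=0$ shows that $\Phi(q)$ is integrable. Shrinking $I$, we
obtain $a(t)\in\partial\Phi(q(t))$ in every common Lebesgue point $t$
of $a$ and $\Phi(q)$.\qed

\begin{thebibliography}{99}\small

\bibitem{AC} H.-D.~Alber and K.~Che{\l}mi\'nski. Quasistatic problems
  in viscoplasticity theory I: Models with linear hardening. In {\em
    Oper. Theory Adv. Appl.} 147, 105--129. Birkh\"auser, 2004.

\bibitem{Brezis} H.~Brezis. {\em Op\'erateurs maximaux monotones et
    semi-groupes de contractions dans les espaces de Hilbert}.
  North-Holland, 1973.

\bibitem{Heida} M.~Heida. Stochastic homogenization of
  rate-independent systems and applications. {\em Contin. Mech.
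    Thermodyn.} 29:853--894, 2017.

\bibitem{HN} M.~Heida and S.~Nesenenko. Stochastic homogenization of
  rate-dependent models of monotone type in plasticity.
  arXiv:1701.03505, 2017.

\bibitem{HS16} M.~Heida and B.~Schweizer. Non-periodic homogenization
  of infinitesimal strain plasticity equations. {\em ZAMM Z. Angew.
    Math. Mech.} 96:5--23, 2016.

\bibitem{HS} M.~Heida and B.~Schweizer. Stochastic homogenization of
  plasticity equations. {\em ESAIM Control Optim. Calc. Var.}
  24(1):153--176, 2018. Statement numbers refer to arXiv:1604.02291.

\bibitem{HLL} T.~Hudson, F.~Legoll, and T.~Leli\`evre. Stochastic
  homogenization of a scalar viscoelastic model exhibiting
  stress-strain hysteresis. arXiv:1802.05549, 2018.

\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov, and O.~A.~Oleinik. {\em
    Homogenization of Differential Operators and Integral
    Functionals}. Springer, 1994.

\bibitem{MT} A.~Mielke and A.~M.~Timofte. Two-scale homogenization for
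  evolutionary variational inequalities via the energetic formulation.
  {\em SIAM J. Math. Anal.} 39:642--668, 2007.

\bibitem{Murat} F.~Murat. Compacit\'e par compensation. {\em Ann.
    Scuola Norm. Sup. Pisa Cl. Sci. (4)} 5:489--507, 1978.

\bibitem{NV} S.~Neukamm and M.~Varga. Stochastic unfolding and
  homogenization of spring network models. {\em Multiscale Model.
    Simul.} 16:857--899, 2018.

\bibitem{Pankov} A.~Pankov. {\em $G$-Convergence and Homogenization of
    Nonlinear Partial Differential Operators}. Kluwer, 1997.

\bibitem{RW} R.~T.~Rockafellar and R.~J.-B.~Wets. {\em Variational
    Analysis}. Springer, 1998.

\bibitem{SV10} B.~Schweizer and M.~Veneroni. Periodic homogenization
  of the Prandtl--Reuss model with hardening. {\em J. Multiscale
    Model.} 2:69--106, 2010.

\bibitem{SV15} B.~Schweizer and M.~Veneroni. Homogenization of
  plasticity equations with two-scale convergence methods. {\em Appl.
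    Anal.} 94, 2015.

\bibitem{Tartar} L.~Tartar. {\em The General Theory of Homogenization.
    A Personalized Introduction}. Springer, 2009.

\bibitem{Vis08} A.~Visintin. Homogenization of the nonlinear Maxwell
  model of viscoelasticity and of the Prandtl--Reuss model of
  elastoplasticity. {\em Proc. Roy. Soc. Edinburgh Sect. A}
  138:1363--1401, 2008.

\bibitem{Vis18} A.~Visintin. Structural compactness and stability of
  semi-monotone flows. {\em SIAM J. Math. Anal.} 50, 2018.

\end{thebibliography}

\end{document}
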